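\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=*}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Explicit Rank One Systems]{Explicit Rank One Systems with Infinite Sequence Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Takeda's theorem that, along any sequence whose gaps tend to infinity, some rank one system has infinite sequence entropy. Each tower is obtained by listing all concatenations of a fixed number of blocks of equal length. Conditionally on the position within a concatenation, distant symbols are exactly independent, so the proof needs neither probabilistic estimates nor Baire category.
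\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov--Sinai entropy vanishes on many natural measure-preserving systems, and finer invariants are needed to tell these apart. Kushnirenko \cite{Ku67} obtained such an invariant, the sequence entropy $h^A(T)$, by observing the system only at the times of a prescribed sequence $A=\{t_i\}$. The survey \cite{KKW} describes the resulting theory, and asks in Question 6.4.3 whether a zero entropy system can have positive sequence entropy along the squares.

Rank one systems, which are generated by a single sequence of Rokhlin towers, have zero entropy and are a natural place to look for examples. Say that $A$ \emph{dilates to infinity} if $t_{i+1}-t_i\to+\infty$. The purpose of this note is to give a simple proof of the following theorem of Takeda \cite[Theorem 1.2]{Ta26}.

\begin{thm}\label{blowup}
If a sequence $A$ of non-negative integers dilates to infinity, then $h^A(T)=+\infty$ for some rank one system $(X,\cB,\mu,T)$.
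\end{thm}

Takeda inserts zero or one spacer at random between consecutive copies of a tower. The convergence theorem for Markov chains makes distant symbols nearly independent, and Hoeffding's inequality for $m$-dependent variables, with a union bound over all words, then yields a suitable choice of spacers.

A second route goes through the earlier work of Ryzhikov \cite[Theorems 3.1 and 3.1.1]{Ry21}, from which it follows that $h^A(T)=+\infty$ for a generic automorphism. His argument is brief, but it rests on Baire's theorem and on the density of the conjugacy class of a Bernoulli shift, which comes from the Rokhlin lemma. To reach Theorem~\ref{blowup} from there, one also needs the theorem that a generic automorphism has rank one. We also mention that Veprev \cite[Theorem 5]{Ve20} answered the question in \cite{KKW} using adic transformations, for all sequences that dilate to infinity.

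The proof below uses none of these results. It writes down the towers by a formula and appeals to two properties of Shannon entropy: conditioning does not increase it, and it is additive over independent partitions. As in \cite{Ta26}, there is at most one spacer between consecutive copies of a tower. The estimate is also sharp for each partition, as it is for a generic automorphism in Ryzhikov's argument.

\begin{cor}\label{maximal}
The system constructed in the proof of Theorem~\ref{blowup} satisfies $h^A(T,\xi)=H(\xi)$ for every finite measurable partition $\xi$.
\end{cor}

The same estimate gives \cite[Corollary 1.5]{Ta26} with upper density in place of lower density.

\begin{cor}\label{density}
Let $A=\{t_i\}$ be a sequence of non-negative integers, and suppose that the subsequence $\{t_i\}_{i\in J}$ dilates to infinity for some $J\subseteq\NN$ of positive upper density. Then $h^A(T)=+\infty$ for some rank one system.
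\end{cor}

\begin{rem}
Several ideas in the construction are borrowed. Displacing copies of a tower independently inside windows of a fixed length is the device of Ornstein \cite{Or72}, and listing all words in order to imitate randomness goes back to Champernowne \cite{Ch33}. A different deterministic substitute for Ornstein's spacers, aimed at mixing, appears in \cite{Ry11}. The inductive scheme, in which each new tower handles one long stretch of $A$ for all earlier partitions at once, is that of \cite{Ta26}. Our contribution is the inductive step, Proposition~\ref{stack}, where conditioning on position replaces approximate independence by exact independence.
\end{rem}

\subsection*{Structure of the paper} Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:stacks} describes the towers and proves the entropy estimate. Theorem~\ref{blowup} and its corollaries are deduced in Section~\ref{sec:blowup}.

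\section{Preliminaries}\label{sec:prelim}

\subsection{Sequence entropy}

Let $T$ be a measure-preserving transformation of a probability space $(X,\cB,\mu)$. All partitions are finite and measurable, and $H(\xi)=-\sum_{C\in\xi}\mu(C)\log\mu(C)$. Sequence entropy along $A=\{t_i\}_{i=1}^\infty$ is defined by
\[
h^A(T,\xi)=\varlimsup_{N\to\infty}\frac1N H\Bigl(\bigvee_{i=1}^N T^{-t_i}\xi\Bigr),
\qquad h^A(T)=\sup_\xi h^A(T,\xi).
\]
We write $H_E$ for entropy with respect to the conditional measure $\mu(\,\cdot\mid E)$. Since conditioning does not increase entropy, any partition $\eta$ and any finite family of disjoint sets $E_p$ of positive measure satisfy
\begin{equation}\label{concavity}
H(\eta)\ge\sum_p\mu(E_p)H_{E_p}(\eta).
\end{equation}

\subsection{Cutting and stacking}

Like \cite{Ta26}, we use the constructive definition of rank one from \cite{Fe97}. At stage $n$ there is a tower $S_n$ made of $h_n$ disjoint intervals of equal length, its \emph{levels}, and $T$ translates each level except the top one onto the next. Let $\phi_n$ take the values $1,\dots,h_n$ on the levels, from the bottom up, and the value $0$ off $S_n$. Thus $S_n$ spells the word $W=12\cdots h_n$. Any word of the form
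\begin{equation}\label{cut}
W0^{e_1}W0^{e_2}\cdots W0^{e_{q-1}}W,\qquad q\ge2,\quad e_i\in\{0,1\},
\end{equation}
specifies a next tower $S_{n+1}$: cut $S_n$ into $q$ columns of equal width and stack them, inserting a new interval, called a \emph{spacer}, for each $0$. The values of $\phi_n$ on the levels of $S_{n+1}$ then spell \eqref{cut}.

Each step at least doubles the height and multiplies the total length by at most $1+1/h_n$. Hence $X=\bigcup_nS_n$ has finite length, and we let $\mu$ be normalised Lebesgue measure on $X$, so that $\mu(S_n)\to1$. The map $T$ is defined almost everywhere, and $(X,\cB,\mu,T)$ is a \emph{rank one system}. The partitions $\xi_n$ of $X$ according to the value of $\phi_n$ increase to the point partition.

\section{Explicit high-complexity stacks}\label{sec:stacks}

\subsection{Construction}\label{ssec:construction}

Start with $h_1=3$. The step from $S_n$ to $S_{n+1}$ has one parameter, a positive integer $m=m_n$. Write $h=h_n$ and $W=12\cdots h$, and define the \emph{blocks}
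\[
B_a=(W0)^a\,W^{h^2}\,(0W)^{h-a},\qquad a=1,\dots,h.
\]
They all have the same length $L=L_n=h^3+h^2+h$. Let $S_{n+1}$ be the tower specified by writing the $h^m$ words
\[
U_\ba=B_{a_0}B_{a_1}\cdots B_{a_{m-1}},\qquad \ba=(a_0,\dots,a_{m-1})\in\{1,\dots,h\}^m,
\]
one after another, say in lexicographic order. Each block has the form \eqref{cut}, and hence so does this concatenation.

We need just one property of the blocks. Number the positions in a word from $0$, and call a position $s$ in a block \emph{central} if $h^2+h\le s<h^3$. There are $2(h^2+h)\le 2L/h$ non-central positions. The middle factor $W^{h^2}$ of $B_a$ starts at position $a(h+1)\le h^2+h$ and has length $h^3$, so it covers every central position $s$. Its letter there is congruent to $s-a+1$ modulo $h$. Therefore:
\begin{itemize}
\item[$(*)$] At any central position, the blocks $B_1,\dots,B_h$ show each of the letters $1,\dots,h$ exactly once.
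\end{itemize}
For example, when $h=3$ the central positions are those between the bars:
\[
\begin{array}{rc|c|c}
B_1= & \mathtt{123012312312} & \mathtt{312312312312312} & \mathtt{312301230123}\\
B_2= & \mathtt{123012301231} & \mathtt{231231231231231} & \mathtt{231231230123}\\
B_3= & \mathtt{123012301230} & \mathtt{123123123123123} & \mathtt{123123123123}
\end{array}
\]

\subsection{Statement and proof}

The following holds for every choice of the parameters $m_1,m_2,\dots$.

\begin{prop}\label{stack}
Let $\xi$ be a partition refined by $\xi_n$, and let $P\subseteq\{0,\dots,m_n\}$ be a set whose distinct elements differ by at least $L_n$. Then
\[
H\Bigl(\bigvee_{t\in P}T^{-t}\xi\Bigr)\ge|P|\Bigl(1-\frac3{h_n}\Bigr)\mu(S_{n+1})\,H_{S_n}(\xi).
\]
\end{prop}

\begin{proof}
Let $M=mL$ be the common length of the words $U_\ba$. For $0\le p<M$, let $E_p$ be the union of the levels of $S_{n+1}$ that occupy position $p$ in these words, one level for each $\ba$. The sets $E_p$ are disjoint, and each has measure $\mu(S_{n+1})/M$. As all levels have equal measure, the coordinates $a_0,\dots,a_{m-1}$, regarded as random variables on $E_p$, are independent and uniform on $\{1,\dots,h\}$.

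Let $p<M-m$ and $t\in P$, and write $p+t=jL+s$ with $0\le s<L$. Since $p+t<M$, the map $T^t$ moves a point $x\in E_p$ up the tower without leaving its word $U_\ba$. So $\phi_n(T^tx)$, which determines the atom of $\xi$ containing $T^tx$, is the letter of $B_{a_j}$ at position $s$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item\label{indep} Different $t\in P$ give different $j$, so the partitions $T^{-t}\xi$, $t\in P$, are independent on $E_p$.
\item\label{unif} If $s$ is central, then by $(*)$ the function $\phi_n\circ T^t$ on $E_p$ is uniformly distributed on $\{1,\dots,h\}$, just as $\phi_n$ is on $S_n$. Hence $H_{E_p}(T^{-t}\xi)=H_{S_n}(\xi)$.
\end{enumerate}
For fixed $t$, the remainder $s$ takes each value $m$ times as $p$ runs through $0,\dots,M-1$. So \ref{unif} applies to at least $M-m-2M/h\ge(1-3/h)M$ values of $p<M-m$. By \eqref{concavity}, \ref{indep} and \ref{unif},
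\begin{align*}
H\Bigl(\bigvee_{t\in P}T^{-t}\xi\Bigr)
&\ge\frac{\mu(S_{n+1})}{M}\sum_{t\in P}\ \sum_{p<M-m}H_{E_p}(T^{-t}\xi)\\
&\ge|P|\Bigl(1-\frac3h\Bigr)\mu(S_{n+1})\,H_{S_n}(\xi).\qedhere
\end{align*}
\end{proof}

\section{Infinite sequence entropy}\label{sec:blowup}

It remains to choose the parameters $m_n$. Note that $L_n$ depends only on $h_n$, so it is known before $m_n$ is chosen.

\begin{proof}[Proof of Theorem~\ref{blowup}]
Given $S_n$, let $k_n\ge1$ be the least integer such that $t_{i+1}-t_i\ge L_n$ for all $i\ge k_n$. Put
\[
N_n=(n+1)k_n,\qquad m_n=t_{N_n},
\]
and build $S_{n+1}$ as in Subsection~\ref{ssec:construction}. This defines a rank one system.

Fix $r$ and a partition $\xi$ refined by $\xi_r$. For $n\ge r$, Proposition~\ref{stack} applies to the set $P=\{t_i:k_n<i\le N_n\}$, which has $nk_n$ elements, and gives
\[
\frac1{N_n}H\Bigl(\bigvee_{i=1}^{N_n}T^{-t_i}\xi\Bigr)
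\ge\frac n{n+1}\Bigl(1-\frac3{h_n}\Bigr)\mu(S_{n+1})\,H_{S_n}(\xi).
\]
Since $h_n\to\infty$ and $\mu(S_n)\to1$, the right-hand side tends to $H(\xi)$. As $N_n\to\infty$, we obtain
\begin{equation}\label{lower}
h^A(T,\xi)\ge H(\xi).
\end{equation}
Take $\xi=\xi_r$. Each level of $S_r$ has measure at most $1/h_r$, so
\[
h^A(T)\ge H(\xi_r)\ge\mu(S_r)\log h_r\to+\infty\qquad(r\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maximal}]
For any partitions $\xi$ and $\eta$, subadditivity of entropy and of conditional entropy gives
\[
h^A(T,\xi)\le H(\xi),\qquad h^A(T,\eta)\le h^A(T,\xi)+H(\eta|\xi).
\]
If $\eta$ is refined by some $\xi_r$, then \eqref{lower} applies to $\eta$, and therefore
\[
h^A(T,\xi)\ge H(\eta)-H(\eta|\xi)=H(\xi)-H(\xi|\eta).
\]
Take $\eta=\xi_r$. Since $\xi_r$ increases to the point partition, $H(\xi|\xi_r)\to0$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{density}]
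Let $\delta>0$ be smaller than the upper density of $J$. Given $S_n$, choose $k_n$ so that the terms $t_i$ with $i\in J$ and $i>k_n$ differ pairwise by at least $L_n$. Then choose $N_n\ge n$ for which
\[
P=\{t_i:i\in J,\ k_n<i\le N_n\}
\]
has at least $\delta N_n$ elements, and put $m_n=1+\max P$. The computation leading to \eqref{lower}, with $\delta$ in place of $n/(n+1)$, gives $h^A(T)\ge\delta H(\xi_r)$ for every $r$. Hence $h^A(T)=+\infty$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{blowup} uses only that $m_n\ge t_{N_n}$ for large $n$. If $t_i=\lfloor i^\alpha\rfloor$ with $\alpha>1$, then $k_n$, and hence $t_{N_n}$, is bounded by a fixed power of $h_n$. The single system given by $m_n=2^{h_n}$ therefore has infinite sequence entropy along $\lfloor i^\alpha\rfloor$ for every $\alpha>1$.
\end{rem}

\end{document}
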